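\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\NSW}{\operatorname{NSW}}
\newcommand{\EFone}{\textsc{EF1}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\tilA}{\widetilde{\mathcal{A}}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\R}{\mathbb{R}}

\title{\bfseries Compatibility of Exact Envy-Freeness and Nash Welfare\\ with Polylogarithmic Payments}
\author{Claude}
\date{Autonomous unpublished manuscript}

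\begin{document}
\maketitle

\begin{abstract}
Under subadditive valuations, envy-freeness up to one good is known to be compatible with half of the optimal Nash social welfare (NSW). We establish the same compatibility for \emph{exact} envy-freeness, using very small payments and an efficient algorithm. Suppose there are $n$ agents and no good has marginal value above one dollar. Given any allocation, our algorithm computes a complete allocation and subsidies of $O(\log^2 n)$ dollars per agent that are envy-free and retain half of the NSW of the input. It uses value queries and runs in expected polynomial time. The factor $1/2$ is optimal under every payment bound that depends only on $n$. If payments must sum to zero, a quarter of the optimal NSW is always attainable with payments of the same size.

The main ingredient is a completion algorithm that works for all monotone valuations. It extends any envy-free partial outcome to all the goods, lowers no agent's utility, and raises the largest subsidy by $O(\log^2 n)$. For monotone goods, this answers a question of Dupr\'e la Tour and Suzuki on efficient computation; the published polynomial-time algorithms pay up to $\Theta(n)$ per agent. Whether a constant subsidy per agent suffices is not settled here.
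\end{abstract}

\section{Introduction}

A good division of resources should be fair to each participant and should waste little. With indivisible goods and non-additive preferences these two aims conflict, and positive results have mostly come from weakening the fairness requirement. This paper keeps the requirement exact and studies how much money is needed to reconcile it with efficiency. We first describe the two objectives and then state our results.

\medskip\noindent
{\bf Fairness.} A division is envy-free if nobody prefers another agent's share to her own. Indivisible goods alone cannot always be divided in this way. One remedy is to settle for envy-freeness up to one good (\EFone), which is attainable for all monotone valuations \cite{LMM04}. Another is to accompany the goods with \emph{subsidies} \cite{HS19}. The unit of money, a dollar, is then the largest marginal value of a good.

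For additive valuations, one dollar per agent suffices and is necessary \cite{BDN20}. For monotone valuations, the published polynomial-time algorithms pay $O(n)$ per agent and $O(n^2)$ in total \cite{BDN20,KMS24}. Dupr\'e la Tour and Suzuki \cite{DS26} recently proved by a topological argument that $O(\sqrt{n\log n})$ per agent suffices. They ask whether their bound can be attained in polynomial time, and whether the total can be made linear.

\medskip\noindent
{\bf Efficiency.} We measure efficiency by Nash social welfare (NSW), the geometric mean of the agents' utilities. The benchmark is the best allocation of the goods, fair or not, without money. As in \cite{NSV21}, the utility of an agent in an outcome includes her payment. This is unavoidable: if payments are ignored, every allocation that can be made envy-free may have arbitrarily poor NSW \cite{NSV21}. The convention is meaningful when payments are small, or when they are \emph{transfers} that sum to zero. We treat both cases.

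\medskip\noindent
{\bf Fairness Along with Efficiency.} For additive valuations, an NSW maximizer is \EFone{} \cite{CKM19}. Barman and Suzuki \cite{BS24} showed that, for subadditive valuations, some \EFone{} allocation has half of the optimal NSW, and that $1/2$ is tight. They also gave a polynomial-time conversion of any allocation into an \EFone{} one that retains a fraction $e^{-2/e}$ of its NSW.

Narayan, Suzuki, and Vetta \cite{NSV21} asked when exact envy-freeness, high welfare, and negligible payments can be had together. They obtained a constant fraction of the optimal NSW for additive valuations and a $1/n$ fraction for subadditive ones, both with transfers totalling $O(n^2)$. One can do better for subadditive valuations by combining known results. Applying the procedure of Kawase et al.~\cite{KMS24} to the \EFone{} allocation of \cite{BS24} gives half of the optimal NSW, with subsidies of up to $n-1$ per agent. However, such a subsidy can far exceed the value of a bundle when there are $o(n^2)$ goods. The smaller subsidies of \cite{DS26} come with neither a welfare guarantee nor an efficient algorithm.

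\subsection{Our Results}

Our main result gives exact envy-freeness, the optimal welfare factor, polylogarithmic payments, and efficient computation simultaneously.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that takes an instance with subadditive valuations and an arbitrary allocation $\tilA$, and returns a complete envy-free outcome $(\calA,p)$ with
\[
0\le p_a\le O(\log^2 n)\ \text{ for every agent } a,
\qquad\text{and}\qquad
\NSW(\calA,p)\ge \tfrac12\NSW(\tilA).
\]
The algorithm uses value queries, is always correct, and runs in expected polynomial time.
\end{theorem}

Taking $\tilA$ to be optimal gives an existence statement. Taking it to be the output of the demand-query algorithm of Dobzinski et al.~\cite{DLRV24} gives a constant approximation to the optimal NSW in expected polynomial time.

The factor $1/2$ cannot be improved even with much larger payments, as long as they are bounded in terms of $n$ (Theorem~\ref{thm:lower}). Under such a bound, no constant factor is possible for superadditive valuations (Proposition~\ref{prop:super}).

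A constant factor survives when no outside money is available.

\begin{theorem}\label{thm:transfer}
Every instance with subadditive valuations admits a complete envy-free outcome whose payments sum to zero, are each $O(\log^2 n)$ in absolute value, and give at least a quarter of the optimal NSW.
\end{theorem}

Both theorems rest on a completion algorithm that needs only monotonicity.

\begin{theorem}\label{thm:complete-intro}
For monotone valuations and any $s\ge1$, a partial envy-free outcome with subsidies at most $s$ can be extended, in expected polynomial time, to a complete envy-free outcome with subsidies at most $s+O(\log^2n)$. No agent's utility decreases.
\end{theorem}

Thus the algorithm does for subsidized envy-freeness what envy-cycle elimination \cite{LMM04} does for \EFone. Started from empty bundles, it answers the computational question of \cite{DS26} for monotone goods.

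If goods may be left unallocated, one dollar per agent is enough for half of the optimal NSW, even under downward-closed constraints (Theorem~\ref{thm:constraint}).

These results fall short of the linear total subsidy asked for in \cite{DS26} by a factor $O(\log^2 n)$. The constant in this bound is large, and we have not tried to optimize it.

\subsection{Our Techniques}

\noindent{\bf Securing the Nash welfare.} We borrow two ideas from Barman and Suzuki \cite{BS24}: every bundle is cut from a single bundle of $\tilA$, and the welfare is bounded by counting pieces and applying the AM--GM inequality. Their update, which hands an agent a minimal envied set, does not preserve exact envy-freeness. Our update swaps a bundle carrying the maximum subsidy for a new bundle that needs less. Utilities are unchanged by the swap, so the total value of the allocated goods rises. This gives the factor $1/2$ in polynomial time.

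\medskip\noindent{\bf Allocating the remaining goods.} We put a cap on the subsidy of each bundle and raise all subsidies as far as envy-freeness permits. Bundles that reach their caps are called \emph{roots}. Along a suitable cycle of roots, money can be replaced by goods without changing any utility. This step adapts the champion cycles of Chaudhury et al.~\cite{CKMS20}; adding goods to maximally subsidized bundles also appears in \cite{BKNS22}. The difficulty is that the cycle may need more goods than remain.

We overcome this by drawing the caps at random, in the spirit of the exponential shifts that Miller, Peng, and Xu \cite{MPX13} use to decompose graphs. We prove that if there are $r$ roots then, except with probability $e^{-r}$, one of them can accept a good by itself. The bound holds for every directed distance function, and is strong enough for a union bound over all allocations the algorithm might reach. A second union bound controls the growth of the subsidies.

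\medskip\noindent{\bf Outline.} Section~\ref{sec:nsw} constructs a partial outcome with high NSW. Section~\ref{sec:complete} proves Theorem~\ref{thm:complete-intro}, deduces Theorems~\ref{thm:main} and~\ref{thm:transfer}, and gives the matching lower bound. Section~\ref{sec:constraint} treats constraints. The appendix contains two incompatibility results.

\subsection{Additional Related Work}

\noindent\emph{Subsidies.} One dollar per agent suffices for dichotomous valuations \cite{BKNS22} and for additive mixtures of goods and chores \cite{LMS26}. The result of \cite{DS26} also covers non-monotone valuations that are all nonnegative or all nonpositive, which ours does not. See \cite{LLSW24} for a survey.

\medskip\noindent\emph{Fair and Efficient Allocations.} With unbounded transfers, a fraction $e^{-1/e}$ of the optimal NSW is compatible with envy-freeness for all monotone valuations \cite{NSV21}. Theorem~\ref{thm:lower} shows that bounding the payments changes the answer. Without money, \EFone{} is incompatible with exact Pareto optimality for subadditive valuations \cite{CKM19} and even for submodular ones \cite{MS26}.

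\section{Notation and Preliminaries}

There are $n\ge2$ agents and $m$ goods. Agent $a\in[n]$ has a valuation $v_a:2^{[m]}\to\R_+$ with $v_a(\emptyset)=0$ and
\[
0\le v_a(S\cup\{g\})-v_a(S)\le1\qquad\text{for all } S\subseteq[m],\ g\in[m].
\]
It is subadditive if $v_a(S\cup T)\le v_a(S)+v_a(T)$ for all $S,T$. An allocation $\calA=(A_1,\dots,A_n)$ consists of pairwise disjoint sets of goods. It is \emph{complete} if they cover $[m]$; we say \emph{partial} when this is not required. We write $\NSW(\calA)=(\prod_a v_a(A_a))^{1/n}$.

\begin{definition}[Envy-free outcome]
An outcome $(\calA,p)$ is an allocation together with payments $p\in\R^n$. The utility of agent $a$ is $u_a=v_a(A_a)+p_a$. The outcome is envy-free if $u_a\ge v_a(A_b)+p_b$ for all $a,b$. The payments are \emph{subsidies} if $p\ge0$ and \emph{transfers} if $\sum_ap_a=0$.
\end{definition}

In an envy-free outcome with subsidies or transfers, $u_a\ge\max_bp_b\ge0$. We set $\NSW(\calA,p)=(\prod_au_a)^{1/n}$.

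Our algorithms access valuations through value queries. Running times count real arithmetic operations, evaluations of $\exp$ and $\ln$, and draws of exponential random variables at unit cost.

\medskip\noindent{\bf Slots and supporting vectors.} Bundles will change hands, so we index them separately from the agents. A \emph{bundling} $\calB=(B_1,\dots,B_n)$ places pairwise disjoint sets of goods in $n$ \emph{slots}. An \emph{assignment} is a bijection $\sigma$ from agents to slots, and agent $a$ \emph{owns} slot $\sigma(a)$. Let $W(\calB)=\max_\sigma\sum_av_a(B_{\sigma(a)})$, and call a maximizer optimal. For $q\in\R^n$, put
\[
t_a=t_a(\calB,q)=\max_j\,\big(v_a(B_j)+q_j\big).
\]
We say that $q$ \emph{supports} $\calB$ if, under some assignment, every agent $a$ owns a slot attaining $t_a$. Giving each agent the bundle and payment of her slot is then an envy-free outcome with utilities $t_a$. These utilities are nondecreasing in $q$.

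Fix an optimal assignment. For slots $i,j$, give the arc $(i,j)$ length $\ell(i,j)=v_a(B_i)-v_a(B_j)$, where $a$ owns $i$. No cycle has negative length, since moving the owners around it would improve the assignment. Let $d(i,j)$ be the shortest-path distance. It may be negative, but $d(i,i)=0$ and the triangle inequality holds.

An arc is \emph{tight} at $q$ if $q_j-q_i=\ell(i,j)$, that is, if the owner of $i$ is indifferent between $i$ and $j$. To \emph{shift} along a simple tight path from $i$ to $j$ means to release the owner of $j$ and move every other owner on the path to the next slot. This vacates $i$ and preserves the utilities of the agents who move.

The following facts about assignment markets are standard \cite{SS71,HS19}.

\begin{lemma}\label{lem:basic}
Fix a bundling $\calB$ and an optimal assignment $\sigma$.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item A vector $q$ supports $\calB$ if and only if $q_j\le q_i+d(i,j)$ for all $i,j$. In that case $\sigma(a)$ attains $t_a$ for every $a$, so $\sum_at_a=W(\calB)+\sum_jq_j$. The function $d$ does not depend on $\sigma$.
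\item For \emph{caps} $\theta\in\R^n$, the largest supporting vector that is at most $\theta$ is the \emph{front}
\[
F_j(\calB,\theta)=\min_i\,\big(\theta_i+d(i,j)\big).
\]
Call $i$ a \emph{root} if $F_i=\theta_i$. For every slot $j$, any minimizer $i$ above is a root, and some path from $i$ to $j$ is tight at $F$.
\item For $L\in\R^n$, the least supporting vector that is at least $L$ has $j$th entry $\max_l(L_l-d(j,l))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $q$ supports $\calB$ through an assignment $\sigma'$. Sum the inequalities $v_a(B_{\sigma'(a)})+q_{\sigma'(a)}\ge v_a(B_{\sigma(a)})+q_{\sigma(a)}$ over $a$. The payments cancel and $\sigma$ is optimal, so all the inequalities are equalities. Hence $q$ supports $\calB$ exactly when $q_j-q_i\le\ell(i,j)$ for all arcs, which is equivalent to the stated condition. The vector $d(i,\cdot)$ is supporting, so $d(i,j)$ is the maximum of $q_j-q_i$ over supporting vectors $q$.

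(ii) The triangle inequality shows that $F$ is supporting, and $F\le\theta$ because $d(j,j)=0$. Any supporting $q\le\theta$ has $q_j\le\theta_i+d(i,j)$ for all $i$, so $q\le F$. For a minimizer $i$ we have $\theta_i+d(i,j)=F_j\le F_i+d(i,j)$, so $i$ is a root. Then $F_j-F_i=d(i,j)$, which forces every arc of a shortest path from $i$ to $j$ to be tight.

Part (iii) is symmetric to the first assertion of (ii).
\end{proof}

All of these objects can be computed with one maximum-weight matching and one all-pairs shortest-path computation.

\section{Finding Envy-Free Outcomes with High Nash Social Welfare}\label{sec:nsw}

Algorithm~\ref{alg:nsw} converts an allocation $\tilA=(\tA_1,\dots,\tA_n)$ into a partial envy-free outcome. For the current bundling, $U_k=\tA_k\setminus\bigcup_jB_j$ denotes the unused part of $\tA_k$.

\begin{algorithm}[ht]
\caption{Replacing Subsidized Bundles}\label{alg:nsw}
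\DontPrintSemicolon
\KwIn{An instance, an allocation $\tilA$, and $\varepsilon\in[0,1]$.}
\KwOut{A bundling and a supporting vector in $[0,1+\varepsilon]^n$.}
Set $B_j=\emptyset$ and $\theta_j=1+\varepsilon$ for every slot $j$.\;
Compute an optimal assignment $\sigma$, the front $q=F(\calB,\theta)$, and the utilities $t$.\label{line:front}\;
\While{$v_a(U_k)>t_a-1$ for some $a,k\in[n]$}{
Order $U_k$ arbitrarily. Let $X$ be its longest prefix with $v_c(X)\le t_c$ for all agents $c$.\;
Let $b$ be an agent minimizing $t_b-v_b(X)$.\;
Let $z$ be a root with a tight path to $\sigma(b)$. Replace $B_z$ by $X$.\;
Recompute $\sigma$, $q$, and $t$ as in Line~\ref{line:front}.\;
}
\Return $(\calB,q)$\;
\end{algorithm}

\begin{theorem}\label{thm:partial}
For subadditive valuations, Algorithm~\ref{alg:nsw} terminates and returns a partial envy-free outcome with subsidies at most $1+\varepsilon$ and NSW at least $\frac12\NSW(\tilA)$. Each of its bundles is contained in a bundle of $\tilA$. For $\varepsilon>0$, it performs at most $m/\varepsilon$ iterations.
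\end{theorem}

\begin{proof}
We show by induction that $\calB$ always has a supporting vector in $[0,1+\varepsilon]^n$. By Lemma~\ref{lem:basic}(ii), the front then lies in this range too. The zero vector supports the initial bundling.

Consider an iteration. Since $t\ge0$, the empty prefix qualifies and $X$ is well defined. Let $x=t_b-v_b(X)\ge0$. We claim that $x<1$. If $X=U_k$, this follows from the loop condition. Otherwise the next good $g$ satisfies $t_c<v_c(X\cup\{g\})\le v_c(X)+1$ for some $c$, which again gives $x<1$.

Shift along the tight path from $z$ to $\sigma(b)$, put $X$ in slot $z$ with subsidy $x$, and give that slot to $b$. Every agent keeps her utility. By the choice of $x$, nobody prefers the new slot $z$ to her own. So the new bundling has a supporting vector in $[0,1+\varepsilon]^n$, completing the induction.

\medskip\noindent{\bf Runtime Analysis.} The step just described preserves $\sum_at_a$ and lowers $\sum_jq_j$ by $1+\varepsilon-x>\varepsilon$. By Lemma~\ref{lem:basic}(i), $W(\calB)$ increases by more than $\varepsilon$. There are finitely many bundlings, so the algorithm terminates even for $\varepsilon=0$. Since $0\le W(\calB)\le m$, the iteration bound follows.

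\medskip\noindent{\bf Nash welfare.} Every bundle was cut from some $\tA_k$. At termination, let $S_k=\{j:\emptyset\ne B_j\subseteq\tA_k\}$. These sets are disjoint, so $\sum_k|S_k|\le n$. Subadditivity gives
\begin{equation}\label{eq:pieces}
v_k(\tA_k)\le v_k(U_k)+\sum_{j\in S_k}v_k(B_j).
\end{equation}
The loop has ended, so $v_k(U_k)\le t_k-1$. Also $v_k(B_j)\le t_k$, because $q_j\ge0$. Hence
\begin{equation}\label{eq:each}
v_k(\tA_k)\le(1+|S_k|)\,t_k\qquad\text{for every }k.
\end{equation}
By the AM--GM inequality $\prod_k(1+|S_k|)\le2^n$, and the theorem follows.
\end{proof}

\section{Completing Envy-Free Outcomes under Monotone Valuations}\label{sec:complete}

The completion algorithm does not use subadditivity. We call the set $P$ of unallocated goods the \emph{pool}. Given a bundling and caps $\theta$, call a root $j$ \emph{crowded} if some other root $i$ satisfies
\[
\theta_i+d(i,j)<\theta_j+1,
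\]
and call it \emph{clear} otherwise. The next lemma is the algorithm's only way of allocating goods.

\begin{lemma}[Absorption]\label{lem:absorb}
Let $q=F(\calB,\theta)$ and let $R$ be the set of roots. Suppose that
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item $|P|\ge|R|$, or
\item $P\neq\emptyset$ and some root $z$ is clear.
\end{enumerate}
Then, in polynomial time, we can add one pool good to each slot of a nonempty set $Z\subseteq R$, with $Z=\{z\}$ in case (b), and find a vector $q'$ supporting the new bundling such that
\[
\text{all utilities are unchanged},\qquad q'_j=q_j\ \ (j\notin Z),\qquad \theta_j-1\le q'_j\le\theta_j\ \ (j\in Z).
\]
\end{lemma}

\begin{proof}
Fix an optimal assignment $\sigma$. By Lemma~\ref{lem:basic}(ii), a search along tight arcs, started from all roots at once, reaches every slot. It partitions the slots into \emph{cells} $C_i$, $i\in R$, where $i\in C_i$ and each slot of $C_i$ is reached from $i$ by a tight path inside $C_i$. For $l\in C_i$, this path has length $q_l-q_i\le d(i,l)$, so $q_l=\theta_i+d(i,l)$.

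In case (a), reserve a different pool good $g_j$ for each root $j$. In case (b), reserve one only for $z$. For each root $j$ with a reserved good, let
\[
\widehat q_j=\min_a\,\big(t_a-v_a(B_j\cup\{g_j\})\big).
\]
Let $b_j$ attain this minimum, choosing the owner of $j$ whenever she attains it. Since $q_j=\min_a(t_a-v_a(B_j))$, we have $q_j-1\le\widehat q_j\le q_j$. Let $\varphi(j)$ be the root whose cell contains $\sigma(b_j)$.

In case (a), $\varphi$ maps $R$ to itself. Let $Z$ be one of its cycles, possibly a fixed point.

In case (b), we claim $\varphi(z)=z$. Suppose instead that $b=b_z$ owns a slot $l\in C_i$ with $i\ne z$. Then $b$ does not own $z$, so the owner of $z$ does not attain the minimum, and $\widehat q_z<q_z$. Therefore
\[
\theta_i+d(i,z)\le q_l+\ell(l,z)=t_b-v_b(B_z)\le\widehat q_z+1<\theta_z+1.
\]
This says that $z$ is crowded, a contradiction. Take $Z=\{z\}$.

For each $j\in Z$, add $g_j$ to $B_j$ and set $q'_j=\widehat q_j$. Shift along the tight path from $\varphi(j)$ to $\sigma(b_j)$, and give slot $j$ to $b_j$. The paths lie in distinct cells, and together they vacate exactly the slots of $Z$, so we obtain an assignment. A shifted agent moves to a slot that is not a root and hence has not changed. Agent $b_j$ receives utility $t_{b_j}$. Finally, by the definition of $\widehat q_j$, no agent $a$ can get more than $t_a$ from a changed slot.
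\end{proof}

We track the subsidies with the potential
\[
\Phi(q)=\sum_je^{\beta q_j},\qquad\text{where }\beta=\tfrac1{400}.
\]
A \emph{phase} (Algorithm~\ref{alg:phase}) starts from a bundling $\calB^0$ with a supporting vector $q^0\ge0$ and utilities $t^0$. Within the phase, call a vector \emph{admissible} for a bundling $\calB$ if it supports $\calB$, is nonnegative, and gives each agent $a$ utility at least $t^0_a$. For a fixed optimal assignment, the last two conditions are coordinatewise lower bounds. By Lemma~\ref{lem:basic}(iii), there is a least admissible vector $\mu(\calB)$, and it is efficiently computable. Note that $\mu(\calB)$ does not depend on any caps.

\begin{algorithm}[ht]
\caption{One Phase with Random Caps}\label{alg:phase}
\DontPrintSemicolon
\KwIn{$(\calB^0,q^0)$ with $q^0\ge0$ and a pool of size $K$, where $16\ln n\le K<n$.}
Set $h=\lfloor K/(16\ln n)\rfloor$, $\ \lambda=K/(8e^\beta\Phi(q^0))$, and $w_j=\lambda e^{\beta(q^0_j+1)}$ for each slot $j$.\;
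Draw independent exponentials $E_j$ of mean $1$. Set $Y_j=w_j+E_j$ and $\theta_j=\beta^{-1}\ln(Y_j/\lambda)$.\;
Set $\calB=\calB^0$.\;
\While{fewer than $h$ goods have been added in this phase}{
\lIf{$F(\calB,\theta)$ has at most $K/2$ roots}{apply Lemma~\ref{lem:absorb}(a).}
\lElseIf{some root is clear}{apply Lemma~\ref{lem:absorb}(b).}
\lElse{\Return failure.}
}
\lIf{$\Phi(\mu(\calB))\le17\,\Phi(q^0)$}{\Return $(\calB,\mu(\calB))$.}
\lElse{\Return failure.}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Completion}\label{alg:complete}
\DontPrintSemicolon
\KwIn{A bundling $\calB$ with a supporting vector $q\in[0,s]^n$, where $s\ge1$.}
\KwOut{A bundling of all the goods, with a supporting vector.}
\While{$|P|\ge n$}{Update $(\calB,q)$ by Lemma~\ref{lem:absorb}(a), with all caps equal to $s$.}
\While{$|P|\ge16\ln n$}{Run Algorithm~\ref{alg:phase} from $(\calB,q)$ until a run succeeds, and adopt its output.}
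\While{$P\ne\emptyset$}{Pick any slot $z$. Set $\theta_z=q_z+1$ and $\theta_j=q_j+2$ for $j\ne z$.\;
Update $(\calB,q)$ by Lemma~\ref{lem:absorb}(b), applied to $z$.}
\Return $(\calB,q)$\;
\end{algorithm}

The following is the precise form of Theorem~\ref{thm:complete-intro}.

\begin{theorem}\label{thm:complete}
For monotone valuations, Algorithm~\ref{alg:complete} runs in expected polynomial time. It returns a bundling $\calB'$ of all the goods and a supporting vector $q'$ such that, for all slots $j$ and agents $a$,
\[
B_j\subseteq B'_j,\qquad t_a(\calB',q')\ge t_a(\calB,q),\qquad 0\le q'_j\le s+O(\log^2n).
\]
\end{theorem}

\begin{proof}
Goods are only ever added to slots, which gives the containment. We consider the three loops in turn.

\medskip\noindent{\bf The first loop.} There are at most $n$ roots, so Lemma~\ref{lem:absorb}(a) applies. The current vector is at most the caps, so passing to the front lowers no subsidy and no utility. Absorption preserves utilities and leaves the changed slots with subsidy at least $s-1\ge0$. The loop ends after at most $m$ iterations, with $q\in[0,s]^n$ and $|P|<n$.

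\medskip\noindent{\bf The second loop.} The main step is the following claim. Its proof uses Lemma~\ref{lem:random}, which is stated and proved after this theorem.

\begin{claim}\label{claim:phase}
A run of Algorithm~\ref{alg:phase} succeeds with probability at least $3/4$.
\end{claim}

\begin{proof}[Proof of Claim]
We have $1\le h\le K/2$. So at least $K/2$ pool goods remain at the start of each iteration, and both uses of Lemma~\ref{lem:absorb} are legitimate. Also $\theta_j\ge q^0_j+1$ for every $j$.

Throughout the run,
\begin{equation}\label{eq:invariant}
\mu(\calB)\le\theta.
\end{equation}
This holds initially because $q^0$ is admissible. If it holds for $\calB$, then $F(\calB,\theta)\ge\mu(\calB)$, so the front is admissible. Let $\calB'$ and $q'$ be produced by absorption. Then $q'$ gives the same utilities as the front, and its changed entries are at least $\theta_j-1\ge0$. So $q'$ is admissible for $\calB'$, and
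\begin{equation}\label{eq:step}
\mu(\calB')\le q'\le F(\calB,\theta)\le\theta.
\end{equation}

Let $\mathcal{G}$ be the family of all bundlings obtained from $\calB^0$ by adding at most $h$ pool goods. This family does not depend on the caps. Each member is specified by at most $h$ pairs of a good and a slot, so
\[
|\mathcal{G}|\le(Kn+1)^h\le n^{2h}\le e^{K/8}.
\]
For each $\calB\in\mathcal{G}$, consider three events:
\begin{enumerate}[label=(E\arabic*),itemsep=1pt]
\item $F(\calB,\theta)$ has more than $K/2$ roots, and all of them are crowded;
\item $F(\calB,\theta)$ has at most $K/2$ roots, and $\lambda\Phi(F(\calB,\theta))>2K$;
\item $\mu(\calB)\le\theta$ and $\lambda\Phi(\mu(\calB))>2K$.
\end{enumerate}

We first bound their probabilities under the law $\Pr_0$ in which the $Y_j$ themselves are independent exponentials of mean $1$, with $\theta$ defined from $Y$ as before. Lemma~\ref{lem:random} gives
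\[
\Pr\nolimits_0[\mathrm{E1}]\le\sum_{r>K/2}e^{-r}\le2e^{-K/2},
\qquad
\Pr\nolimits_0[\mathrm{E2}]\le2^{K/2}e^{-K}\le e^{-K/2}.
\]
The vector $\mu(\calB)$ is not random, and $\mu(\calB)\le\theta$ means that $Y_j\ge\lambda e^{\beta\mu_j(\calB)}$ for all $j$. This has probability $\exp(-\lambda\Phi(\mu(\calB)))$, so $\Pr_0[\mathrm{E3}]\le e^{-2K}$.

By memorylessness, the law used by the algorithm is $\Pr_0$ conditioned on $Y_j\ge w_j$ for all $j$. The conditioning event has probability $e^{-\sum_jw_j}=e^{-K/8}$. Hence the probability that one of the three events occurs for some $\calB\in\mathcal{G}$ is at most
\[
e^{K/8}\cdot e^{K/8}\cdot4e^{-K/2}=4e^{-K/4}\le4n^{-4}\le\tfrac14.
\]

Suppose that none occurs. Every iteration starts from a member of $\mathcal{G}$, so the absence of (E1) means that the loop does not fail. Let $\calB'$ be the final bundling. We show that $\lambda\Phi(\mu(\calB'))\le2K$.
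\begin{itemize}[itemsep=1pt]
\item If the last iteration used case (a), this follows from \eqref{eq:step} and the absence of (E2) for the bundling at the start of that iteration.
\item If it used case (b), it added a single good, so $\calB'\in\mathcal{G}$. The bound follows from \eqref{eq:invariant} and the absence of (E3) for $\calB'$.
\end{itemize}
Substituting the value of $\lambda$ gives $\Phi(\mu(\calB'))\le16e^\beta\Phi(q^0)\le17\Phi(q^0)$, so the run succeeds.
\end{proof}

A successful phase returns an admissible vector, so subsidies stay nonnegative and no utility falls. It allocates at least $h\ge K/(32\ln n)$ of the $K$ pool goods. The pool starts with fewer than $n$ goods, so there are at most $N=32\ln^2n+1$ successful phases. The potential starts at no more than $ne^{\beta s}$ and grows by a factor of at most $17$ per phase. When the second loop ends, therefore,
\[
\max_jq_j\le\beta^{-1}\ln\Phi(q)\le s+400\,(\ln n+N\ln17)=s+O(\log^2n).
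\]

\medskip\noindent{\bf The third loop.} The vector $q+\mathbf 1$ is supporting and at most $\theta$. So the front lies between $q+\mathbf 1$ and $\theta$, and $z$ is a root. For $i\ne z$,
\[
\theta_i+d(i,z)\ge(q_i+2)+(q_z-q_i)=\theta_z+1,
\]
so $z$ is clear. After absorption the new vector lies between $q$ and $q+2\cdot\mathbf 1$, and no utility has fallen. There are fewer than $16\ln n$ iterations, which add $O(\log n)$ to the largest subsidy.

\medskip\noindent{\bf Runtime Analysis.} Each absorption takes polynomial time and allocates at least one good. Thus the first loop, the third loop, and each run of Algorithm~\ref{alg:phase} take polynomial time. By Claim~\ref{claim:phase}, a phase needs at most $4/3$ runs in expectation.
\end{proof}

\begin{lemma}[Random caps]\label{lem:random}
Fix a bundling and $\lambda>0$. Let $Y_1,\dots,Y_n$ be independent exponentials of mean $1$, and let $\theta_j=\beta^{-1}\ln(Y_j/\lambda)$. Let $F$ be the front and $R$ its set of roots.
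\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item For every integer $r\ge1$, $\ \Pr[\,|R|=r\text{ and every root is crowded}\,]\le e^{-r}$.
\item For all $r,L>0$, $\ \Pr[\,|R|\le r\text{ and }\lambda\Phi(F)>L\,]\le2^re^{-L/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c_{ij}=e^{\beta d(i,j)}$, so that $c_{jj}=1$ and $c_{il}\le c_{ij}c_{jl}$. Put $y_j=\lambda e^{\beta F_j}=\min_ic_{ij}Y_i$. Slot $j$ is a root exactly when $y_j=Y_j$. For a nonempty set $S$ of slots and $Y_S=(Y_i)_{i\in S}$, define
\[
y^S_j=\min_{i\in S}c_{ij}Y_i,\qquad
\Lambda_S=\sum_{j=1}^ny^S_j,\qquad
\calK_S=\{Y_S\in(0,\infty)^S:\ y^S_j=Y_j\text{ for all }j\in S\}.
\]
The triangle inequality gives
\begin{equation}\label{eq:triangle}
y^S_l\le c_{jl}\,y^S_j\qquad\text{for all slots }j,l.
\end{equation}

We have $R=S$ if and only if $Y_S\in\calK_S$ and $Y_j>y^S_j$ for every $j\notin S$. Indeed, if $R=S$, then every minimum defining $y$ is attained in $S$, by Lemma~\ref{lem:basic}(ii). So $y=y^S$, and the conditions follow. Conversely, the conditions and \eqref{eq:triangle} give $c_{jl}Y_j>y^S_l$ for all $j\notin S$ and all $l$. So again $y=y^S$, and $R=S$. In particular, $\lambda\Phi(F)=\Lambda_S$ when $R=S$.

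On $\calK_S$, a slot $j\in S$ contributes density $e^{-y^S_j}$, and a slot $j\notin S$ meets its condition with probability $e^{-y^S_j}$. Hence, for every measurable $\mathcal{E}\subseteq\calK_S$,
\begin{equation}\label{eq:density}
\Pr[R=S,\ Y_S\in\mathcal{E}]=\int_{\mathcal{E}}e^{-\Lambda_S}\,dY_S.
\end{equation}
Let $\pi_S=\Pr[R=S]$, so that $\sum_S\pi_S=1$. The set $\calK_S$ is a cone and $\Lambda_S$ is homogeneous of degree one. Rescaling $Y_S$ therefore gives
\begin{equation}\label{eq:scale}
\int_{\calK_S}e^{-\alpha\Lambda_S}\,dY_S=\alpha^{-|S|}\pi_S\qquad\text{for every }\alpha>0.
\end{equation}

For (ii), note that $e^{-\Lambda_S}\le e^{-L/2}e^{-\Lambda_S/2}$ when $\Lambda_S>L$. By \eqref{eq:density} and \eqref{eq:scale}, the probability is at most $e^{-L/2}\sum_{|S|\le r}2^{|S|}\pi_S\le2^re^{-L/2}$.

For (i), a lone root is clear, so assume $r\ge2$ and set $k=\lceil r/3\rceil$. Suppose there are $r$ roots, all crowded. For each root $j$, choose a root $\psi(j)\ne j$ that crowds it. In the graph on $R$ with edges $\{j,\psi(j)\}$, every subgraph has at most as many edges as vertices, so the graph is $3$-colorable. Hence there is a set $T\subset R$ of size $k$ such that $\psi$ maps $T$ into $S=R\setminus T$.

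Since $S$ consists of roots, $Y_S\in\calK_S$. Each $j\in T$ is a root and is crowded by a member of $S$, so
\begin{equation}\label{eq:band}
e^{-\beta}y^S_j<Y_j\le y^S_j .
\end{equation}
Given $Y_S$, this confines $Y_j$ to an interval of length at most $\beta y^S_j$. Moreover, \eqref{eq:band} and \eqref{eq:triangle} give $c_{jl}Y_j\ge e^{-\beta}y^S_l$ for all $j\in T$ and all $l$. Thus $\Lambda_{S\cup T}\ge e^{-\beta}\Lambda_S$.

Now take a union bound over disjoint sets $S,T$ of sizes $r-k$ and $k$. Apply \eqref{eq:density} to $S\cup T$ and integrate out $Y_T$. The probability in (i) is at most
\[
\sum_{|S|=r-k}\int_{\calK_S}\Big(\sum_{|T|=k}\ \prod_{j\in T}\beta y^S_j\Big)e^{-e^{-\beta}\Lambda_S}\,dY_S .
\]
The inner sum is at most $(\beta\Lambda_S)^k/k!\le(2\beta)^ke^{\Lambda_S/2}$. Since $e^{-\beta}-\frac12\ge\frac13$, equation \eqref{eq:scale} bounds the whole expression by
\[
(2\beta)^k\,3^{\,r-k}\sum_S\pi_S\le(18\beta)^{r/3}=0.045^{\,r/3}\le e^{-r}.\qedhere
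\]
\end{proof}

\subsection{Complete Outcomes with High Nash Social Welfare}

We now combine the two algorithms.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:nsw} with $\varepsilon=1$, and pass its output to Algorithm~\ref{alg:complete} with $s=2$. The first algorithm takes polynomial time and secures half of $\NSW(\tilA)$, by Theorem~\ref{thm:partial}. The second allocates the remaining goods with subsidies $O(\log^2n)$ and lowers no utility, by Theorem~\ref{thm:complete}.
\end{proof}

Subtracting the average subsidy from every payment preserves envy-freeness and produces transfers. This additive loss could ruin the NSW if some agents have small values, so a multiplicative guarantee needs a further argument. As in \cite{NSV21}, we use the fact that every utility is at least the largest transfer.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $\tilA$ maximize NSW. Run Algorithm~\ref{alg:nsw} with $\varepsilon=0$, obtaining $(\calB,q)$ and an optimal assignment $\sigma$. Since $q\le1$, the termination condition gives $v_k(U_k)\le t_k-1\le v_k(B_{\sigma(k)})$. With \eqref{eq:pieces}, this yields a bound that involves no money:
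\begin{equation}\label{eq:goods}
v_k(\tA_k)\le v_k(B_{\sigma(k)})+\sum_{j\in S_k}v_k(B_j).
\end{equation}

Apply Theorem~\ref{thm:complete} to obtain $(\calB',q')$, and set $\tau_j=q'_j-\frac1n\sum_lq'_l$. The vector $\tau$ supports $\calB'$, sums to zero, and has entries of absolute value $O(\log^2n)$. Let $u_k$ be the resulting utilities, let $\tau_j^-=\max\{0,-\tau_j\}$, and let $M=\max_j\tau_j\ge0$. Envy-freeness and $B_j\subseteq B'_j$ give $u_k\ge M$ and $v_k(B_j)\le u_k+\tau_j^-$. So \eqref{eq:goods} implies
\[
v_k(\tA_k)\le(1+|S_k|)\,u_k+\tau^-_{\sigma(k)}+\sum_{j\in S_k}\tau^-_j.
\]

If $M=0$, then $\tau=0$, and the AM--GM inequality gives the factor $1/2$ as before. Otherwise, divide by $u_k\ge M$ and sum over $k$. Each slot appears once as some $\sigma(k)$ and belongs to at most one $S_k$. The transfers sum to zero, so $\sum_j\tau_j^-\le nM$. Therefore
\[
\sum_k\frac{v_k(\tA_k)}{u_k}\le2n+\frac2M\sum_j\tau^-_j\le4n,
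\]
and the AM--GM inequality completes the proof.
\end{proof}

\begin{remark}
Theorem~\ref{thm:transfer} is existential, since we have no polynomial bound for Algorithm~\ref{alg:nsw} when $\varepsilon=0$. The efficient algorithm gives transfers with an additive guarantee. Let $Q=O(\log^2n)$ be the subsidy bound in Theorem~\ref{thm:main}. By \eqref{eq:each}, subtracting the average subsidy leaves $u_k\ge v_k(\tA_k)/(1+|S_k|)-Q$. If every $v_k(\tA_k)$ is at least $(n+1)Q/\delta$, where $\delta\in(0,1)$, the NSW is at least $\frac{1-\delta}{2}\NSW(\tilA)$.
\end{remark}

\subsection{Tight Lower Bound}

The next construction is a many-goods version of the chain that Barman and Suzuki \cite{BS24} use for \EFone. The valuations saturate, so that the obstruction persists when each good is negligible.

\begin{theorem}\label{thm:lower}
For all $n\ge2$, $s\ge0$, and $\eta>0$, there is an instance with $n$ subadditive agents in which every envy-free outcome, partial or complete, with subsidies or transfers of absolute value at most $s$, has NSW at most $2^{-(1-1/n)}+\eta$ times the optimum.
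\end{theorem}

\begin{proof}
Fix $\delta\in(0,1)$ and an integer $N>4s/\delta$. The goods form disjoint groups $G_1,\dots,G_n$, with $|G_1|=N$ and $|G_a|=2N$ for $a\ge2$. Put $G_{n+1}=\emptyset$ and
\[
v_a(S)=\max\big\{(1-\delta)\,|S\cap G_a|,\ \min\{|S\cap G_{a+1}|,\,N\}\big\}.
\]
Each $v_a$ is the maximum of two monotone subadditive functions with marginals at most one, and it inherits these properties. Giving $G_a$ to agent $a$ yields NSW $(1-\delta)N\,2^{1-1/n}$.

Consider an envy-free outcome as in the statement. Then $v_a(A_a)\ge v_a(A_b)-2s$ for all $a,b$. Let $x_a=|A_a\cap G_a|$. We show by induction that $x_a\le N+2s$, which is clear for $a=1$.

Suppose that $x_{a-1}\le N+2s<x_a$. Agent $a-1$ values $A_a$ at $N$ or more. She holds fewer than $N-2s$ goods of $G_a$, and $(1-\delta)x_{a-1}\le N+2s-\delta N<N-2s$. So she values her own bundle at less than $N-2s$, a contradiction.

Since $(1-\delta)(N+2s)\le N$, it follows that $v_a(A_a)\le N$ for every $a$. Every utility is thus at most $N+s$, and the ratio to the optimum is at most
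\[
\frac{N+s}{(1-\delta)N}\cdot2^{-(1-1/n)}.
\]
Choose $\delta$ small and then $N$ large.
\end{proof}

As $n$ grows, this bound tends to $1/2$, whatever function of $n$ limits the payments.

\section{Fair and Efficient Outcomes Under Constraints}\label{sec:constraint}

Let $\calF\subseteq2^{[m]}$ be a nonempty family closed under taking subsets, such as the independent sets of a matroid or the sets that fit in a knapsack. An allocation is \emph{feasible} if all its bundles belong to $\calF$. Algorithm~\ref{alg:nsw} respects such constraints automatically, as does the corresponding algorithm of \cite{BS24}.

\begin{theorem}\label{thm:constraint}
For subadditive valuations and every such family $\calF$, there is a feasible partial envy-free outcome, with subsidies of at most one dollar each, whose NSW is at least half that of the best feasible allocation.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:nsw} with $\varepsilon=0$ on a feasible allocation $\tilA$ of maximum NSW. By Theorem~\ref{thm:partial}, the output has the stated subsidies and welfare. Each of its bundles is a subset of some $\tA_k\in\calF$, and hence belongs to $\calF$.
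\end{proof}

\begin{remark}
With $\varepsilon>0$, the same algorithm converts any given feasible allocation in time polynomial in $n$, $m$, and $1/\varepsilon$. It pays at most $1+\varepsilon$ per agent and needs no access to $\calF$. The completion algorithm of Section~\ref{sec:complete} does not preserve feasibility.
\end{remark}

\section{Conclusion and Future Work}

For subadditive valuations, exact envy-freeness with polylogarithmic subsidies costs a factor of $2$ in Nash social welfare, the same as \EFone, and this guarantee can be attained efficiently.

The main question left open is whether a constant subsidy per agent, or a linear total, suffices for complete allocations. Our analysis loses one logarithm in the union bound over bundlings, and another in shrinking the pool from $n$ goods to none. It would also be of interest to derandomize the completion algorithm, and to find the best welfare factor for small transfers, which lies between $1/4$ and $1/2$.

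\appendix

\section{Incompatibility Results}

\subsection{Superadditive Valuations}

The welfare guarantees, unlike the completion theorem, do not extend to all monotone valuations.

\begin{proposition}\label{prop:super}
For all $s\ge0$ and $\eta>0$, there is an instance with two superadditive agents in which every envy-free outcome with subsidies or transfers of absolute value at most $s$ has NSW at most $\eta$ times the optimum.
\end{proposition}

\begin{proof}
Take $6N$ goods, where $N\ge s$. Let $v_1(S)=\max\{0,|S|-4N\}$ and $v_2(S)=|S|$. Giving $5N$ goods to agent~1 and the rest to agent~2 yields NSW $N$.

In an outcome as in the statement, agent~2 is not envious, so $|A_1|\le|A_2|+2s$. Hence $|A_1|\le3N+s\le4N$. The two utilities are then at most $s$ and $7N$, so the NSW is at most $\sqrt{7sN}$. Let $N$ grow.
\end{proof}

\subsection{\EFone{} Together with Envy-Free Payments}

An allocation is \EFone{} if, for all agents $a,b$ with $A_b\ne\emptyset$, some $g\in A_b$ satisfies $v_a(A_a)\ge v_a(A_b\setminus\{g\})$. For additive valuations, some complete allocation is both \EFone{} and envy-free with suitable payments \cite{BDN20}. This cannot be required in Theorem~\ref{thm:main}.

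\begin{proposition}
There is an instance with three subadditive agents and four goods in which no complete \EFone{} allocation can be made envy-free by payments of any size.
\end{proposition}

\begin{proof}
The goods are $x,y,z,w$. We give the values before dividing them all by $150$.
\[
\begin{array}{c|cccc|c}
 & x & y & z & w & \text{special pairs}\\\hline
\text{agent }1 & 101 & 103 & 111 & 102 & \{x,y\},\ \{y,w\}\\
\text{agent }2 & 111 & 101 & 103 & 102 & \{y,z\},\ \{z,w\}\\
\text{agent }3 & 103 & 111 & 101 & 102 & \{z,x\},\ \{x,w\}
\end{array}
\]
Each agent values her special pairs, and all sets of three or more goods, at $150$. She values the other pairs at $120$. The valuations are monotone. They are subadditive because every nonempty set has value in $[101,150]$.

A complete \EFone{} allocation has no empty bundle, so it consists of one pair and two singletons. If payments make it envy-free, its assignment is optimal, as in the proof of Lemma~\ref{lem:basic}(i). The pair must then go to the agent for whom it is special, since $150+2\cdot101>120+2\cdot111$.

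The instance is invariant under simultaneously cycling $x\to y\to z\to x$ and $1\to2\to3\to1$, so two cases suffice.
\begin{itemize}[itemsep=1pt]
\item The pair is $\{y,z\}$. It goes to agent~2, and agent~1 receives $x$ or $w$. She strictly prefers each of $y,z$ to her own good.
\item The pair is $\{z,w\}$. It goes to agent~2. Since $101+111>103+103$, agent~1 receives $x$ and agent~3 receives $y$. Agent~1 strictly prefers each of $z,w$ to $x$.
\end{itemize}
In both cases the allocation is not \EFone.
\end{proof}

\end{document}
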